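# Conformal symmetry, pre-thermal evolution, and the equivalence of thermalization scenarios in *A+A* collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nonlinear description of the pre-thermal stage of boost-invariant *A+A* collisions is derived from conformal symmetry. At each space-time point, a Möbius map of the causal disc removes the dipole part of the initial energy profile and acts on the energy-momentum tensor as a transverse Lorentz boost. In the boosted frame the usual linear response functions give this tensor with an error of order $(\tau/L)^4$ instead of $(\tau/L)^2$, where $L$ is the length scale of the profile. No scheme with the same input has a smaller order of error. The required assumptions are proved for the conformal Boltzmann equation in the relaxation time approximation. It follows that two conformal pre-thermal models with a common hydrodynamic limit differ, through third order in gradients, by only three constants. One is the normalization of the initial energy density, and the other two change the multiplicity only by a boundary term. This gives a precise form to the approximate similarity of scenarios observed in the integrated hydrokinetic model. For a covariant version of its relaxation stage the three constants are found in closed form. The results are analytic, and no fit to data is attempted.

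## I. Introduction

A hydrodynamic calculation of an ultrarelativistic heavy ion collision needs the energy-momentum tensor at a time of about 1 fm/*c*, whereas models of the initial state provide it much earlier and far from equilibrium. In the integrated HydroKinetic Model (iHKM) of Naboka, Karpenko, and Sinyukov [1], this gap is bridged by a relaxation stage [2]. Those authors found that quite different pre-thermal scenarios give similar LHC observables once the initial energy density is rescaled to reproduce the multiplicity. Later simulations confirmed the weak dependence on the relaxation and thermalization times [3]. Our aim is to derive this equivalence and to find exactly what violates it.

The lowest two orders in transverse gradients are well understood. At zeroth order the Bjorken attractor converts the initial energy into entropy [4], and a local rescaling of the initial profile brings hydrodynamics into agreement with kinetic theory at large opacity [5]. At first order the transverse flow is universal [6, 7].

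Beyond these orders the standard tool is KøMPøST [8], which treats the profile inside the causal disc as a linear perturbation of a homogeneous background. Such response functions are also known in the relaxation time approximation (RTA) [9] and have been extended to three dimensions [10]. Attractors at finite wave number have been studied in a linear setting as well [11]. Linearization does not control the square of the first gradient, so its error is of second order in $\delta=\tau/L$. The nonlinear terms can be obtained by solving a kinetic equation numerically for each profile [5, 12].

We show that through third order in $\delta$ the nonlinear terms are fixed by symmetry. The symmetry is the $SO(3,1)$ group used by Gubser and Yarom [13]. Its subgroups define the known highly symmetric flows [13–15], and viscous Gubser flow has been matched to the Bjorken attractor in Ref. [16]. Here the profile has no symmetry, and a different group element is used at each point. Two ideas are borrowed from other fields. A special conformal transformation removes the gradient of a long mode in cosmological consistency relations [17], and centering a measure by a Möbius map is a classical device of geometry [18]. To our knowledge, the resulting Eqs. (12), (17), (24), and (26) are new.

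Section II defines the class of models and verifies that it contains the RTA. Section III derives the results and applies them to the relaxation stage of iHKM. Section IV gives the conclusions and their limits.

## II. The model description

We consider boost-invariant matter that is symmetric under $z\to-z$, and set $\hbar=c=1$. Greek indices take the values $\tau,x,y$, and Latin indices are transverse. Transverse vectors are also written as complex numbers.

### A. Initial state

The matter is created at $\tau\to0$ without longitudinal pressure or transverse flow:

$$
\tau T^{\mu\nu}\to\epsilon(\mathbf x)\,\mathrm{diag}\left(1,\tfrac12,\tfrac12\right).\tag{1}
$$

This is the limit of early formation and maximal anisotropy, the regime preferred in Ref. [1]. We assume that the positive function $\epsilon$ specifies the state completely, and write $q=\epsilon^{1/3}=e^{\phi}$. Two combinations of derivatives will appear:

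$$
K=-\frac{\nabla^2\phi}{q^2},\qquad
s_{ij}=\tau^2\left(\partial_i\phi\,\partial_j\phi-\partial_i\partial_j\phi\right)^{\rm TF},\tag{2}
$$

where TF denotes the trace-free part. The first is the Gaussian curvature of the metric $q^2d\mathbf x^2$. The second is proportional to its Schwarzian tensor [19].

A profile is called slowly varying if it is a fixed smooth function of $\mathbf x/L$ with $\delta=\tau/L\ll1$. Then $\tau^n\nabla^n\phi=O(\delta^n)$. Its total variation need not be small. All estimates in $\delta$ are made at fixed $\tau q$.

### B. Pre-thermal stage and its symmetry

The energy-momentum tensor is conserved and traceless, so the longitudinal pressure is $P_L=T^{\tau\tau}-T^{kk}$. For $\hat T^{\mu\nu}=\tau^4T^{\mu\nu}$ the conservation laws are

$$
(\tau\partial_\tau-2)\hat T^{\tau\tau}+\tau\partial_i\hat T^{\tau i}=\hat T^{kk},\qquad
(\tau\partial_\tau-3)\hat T^{\tau i}+\tau\partial_j\hat T^{ij}=0.\tag{3}
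$$

In a conformal theory $\hat T^{\mu\nu}$ are the orthonormal components of a tensor on the de Sitter space with metric $(d\tau^2-d\mathbf x^2)/\tau^2$ [13]. The isometries of this metric are generated by transverse translations, rotations, reflections, dilatations, and the inversion $(\tau,\mathbf x)\to(\tau,\mathbf x)/(\mathbf x^2-\tau^2)$. Near $\tau=0$ they act as $(\tau,\mathbf x)\to(|m'|\tau,m(\mathbf x))$, where $m$ is a Möbius map, possibly combined with a reflection. Since $\hat T^{\tau\tau}\to(\tau q)^3$, they preserve the form (1) and replace $q$ by $|m'|\,q\circ m$.

We make three assumptions about the dynamics.

(i) It is causal: $\hat T(\tau,\mathbf x)$ depends only on $q$ in the disc of radius $\tau$ around $\mathbf x$.

(ii) It is covariant under the above isometries.

By translation and dilatation invariance, the evolution is then a single functional on the unit disc:

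$$
\hat T(\tau,\mathbf x)=F[\psi],\qquad \psi(\zeta)=\ln\left[\tau q(\mathbf x+\tau\zeta)\right],\quad|\zeta|\le1.\tag{4}
$$

(iii) Near constant $\psi$, the functional $F$ is twice continuously differentiable in a $C^r$ norm $\|\cdot\|$, for some finite $r\ge0$.

The last assumption is the usual condition for linear response to apply. For small $\|h\|$ it gives

$$
F[\ln w+h]=\bar T(w)+G_wh+R,\qquad |R|\le M(w)\|h\|^2,\tag{5}
$$

with $M$ locally bounded. Here $\bar T=\mathrm{diag}(E,P,P)$ is the homogeneous solution at the scaled time $w$. The term $G_wh$ is the linear response to $\delta\epsilon/\epsilon=3h$. These are the objects computed in Refs. [8, 9], in the limit of early initialization. We write $H=E+P$ and $\dot f=w\,df/dw$, so that Eq. (3) gives $\dot E=2H$.

Only the transformation law of $q$ matters in (i)–(iii). They can therefore be applied also to an ideal fluid started at rest with $\hat T^{\tau\tau}\to(\tau q)^{8/3}$.

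### C. Comoving frame

For $|a|<1$ define

$$
m_a(\zeta)=\frac{\zeta-a}{1-\bar a\zeta},\qquad \psi_a=\psi\circ m_a+\ln|m_a'|.\tag{6}
$$

The map $m_a$ preserves the causal disc. Isometries take light rays to light rays, so the corresponding isometry preserves the cone over this disc and fixes its apex $(\tau,\mathbf x)$. Its differential at the apex is a Lorentz transformation, which is determined by its action on null directions.

The ray arriving from the boundary point $\zeta$ has direction $k(\zeta)=(1,-\zeta)$. Let $B_a$ be the boost with velocity $2a/(1+|a|^2)$. For real $a$ and $|\zeta|=1$,

$$
B_ak(\zeta)=\frac{\left(|1-a\zeta|^2,\ 2a-\zeta-a^2\bar\zeta\right)}{1-a^2}
=\frac{k(m_a(\zeta))}{|m_a'(\zeta)|}.\tag{7}
$$

Equality of the first and last expressions extends to complex $a$ by rotation. The differential is thus $B_a$, and (ii) gives the exact identity

$$
F[\psi]=B_a\,F[\psi_a]\,B_a^{T}.\tag{8}
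$$

To choose $a$, we introduce the auxiliary current

$$
N^\mu=\left\langle e^{2\psi}k^\mu\right\rangle\equiv w^2U^\mu,\qquad U\cdot U=1,\tag{9}
$$

where the brackets denote the average over $|\zeta|=1$. It is timelike for every profile. The vector $N^\mu/\tau^2$ is the current of particles that stream freely in the plane with initial density $q^2$, so it is conserved. Equation (7) and a change of the integration angle give $N[\psi]=B_aN[\psi_a]$.

From now on $w$ is defined by Eq. (9), and $a$ by $B_a(1,\mathbf 0)=U$. The remaining part of the profile is

$$
h=\psi_a-\ln w,\qquad\text{with}\qquad \langle e^{2h}\rangle=1,\quad\langle e^{2h}\zeta\rangle=0.\tag{10}
$$

If $\psi$ is first transformed by any Möbius map of the disc, $w$ is unchanged and $h$ is only rotated.

### D. Kinetic realization

We now prove (i)–(iii), with $r=0$, for the massless Boltzmann equation

$$p\cdot\partial f=-\gamma e^{1/4}(p\cdot u)(f-f_{\rm eq}).$$

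Here $\gamma$ is a constant, and $e$ and $u$ follow from Landau matching. The initial distribution is proportional to $\delta(p_z)$ and is isotropic in the plane.

Integration along the rays, as in Ref. [20], gives a closed equation for $Y^{\mu\nu}=\tau T^{\mu\nu}$:

$$
Y^{\mu\nu}=\left\langle k^\mu k^\nu\epsilon(\mathbf x+\tau\zeta)D(0)\right\rangle
+\gamma\tau\int_0^\tau\! d\tau'\!\int\!\frac{d\Omega}{4\pi}\,
\frac{n^\mu n^\nu\,e'^{\,5/4}}{\rho^4\,(u'\cdot n')^3}\,D(\tau').\tag{11}
$$

The null vector $n$ has $n^\tau=1$ in the local frame, and primes mark values on the backward ray. The redshift is $\rho^2=1+n_z^2(\tau^2/\tau'^2-1)$. The survival probability is $D(\tau')=\exp(-\gamma\int_{\tau'}^{\tau}d\tau''e^{1/4}u\cdot n)$.

Denote the right-hand side by $\Phi(Y,\epsilon)$, and regard $Y$ as a continuous function on the closed causal cone. We have

$$
\int\frac{d\Omega}{4\pi}\,\rho^{-4}\le\int_0^1dn_z\,\rho^{-3}=\frac{\tau'}{\tau}.
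$$

Hence, when $e'$ is expressed through $\tau'e'$, every time integral has a weight bounded by a constant times $\tau'^{-1/4}$, which is integrable. Near a homogeneous tensor with $e>0$ and non-negative pressures, the timelike eigenvalue of $Y$ is simple. There $\tau e$ and $u$ are smooth functions of $Y$. It follows that $\Phi$ is smooth in the supremum norm, and that

$$
\left|(\partial_Y\Phi\,\delta Y)(\tau,\mathbf x)\right|\le C\int_0^\tau d\tau'\,\tau'^{-1/4}\sup_{\mathbf y}|\delta Y(\tau',\mathbf y)|.
$$

The $n$th power of $\partial_Y\Phi$ then has norm at most $(4C\tau^{3/4}/3)^n/n!$, so $1-\partial_Y\Phi$ is invertible.

For constant $\epsilon$ a solution exists at small $\tau$ by contraction. It continues to all times: since $0\le P_L\le e$, energy conservation makes $\tau e$ non-increasing and $\tau^2e$ non-decreasing. The implicit function theorem now gives a solution that depends smoothly on $\epsilon$ near any constant, which is (iii).

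The same integral inequality gives uniqueness. Property (i) follows because backward rays stay inside the cone. Property (ii) follows because both the equation [14] and the initial condition are covariant.

### E. Relaxation model

The pre-thermal stage of iHKM uses the ansatz [1, 2]

$$
T^{\mu\nu}=\mathcal P\,T^{\mu\nu}_{\rm free}+\tilde T^{\mu\nu}_{\rm hydro},
$$

in which $\mathcal P$ falls from 1 to 0 and the sum is conserved. We take the second component to be an ideal conformal fluid. For the state (1), the free component is $\hat T^{\mu\nu}_{\rm free}=\langle e^{3\psi}k^\mu k^\nu\rangle$.

In Ref. [1], $\mathcal P$ depends on $\tau$ alone, which violates (ii). Covariance is restored if $\mathcal P$ depends on a scalar such as $w$, so that denser regions thermalize earlier. We treat both versions below. For these models and for hydrodynamics, smooth dependence on the initial profile is assumed, as is customary. For QCD kinetic theory, (i)–(iii) are likewise assumptions.

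## III. Results and discussion

Combining Eqs. (5), (8), and (10), we obtain the main formula:

$$
\boxed{\ \hat T(\tau,\mathbf x)=B_a\left[\bar T(w)+G_wh+R\right]B_a^T,\qquad|R|\le M(w)\|h\|^2.\ }\tag{12}
$$

To use it, one computes the circle average (9), maps the profile by Eq. (6), applies the known response functions, and boosts back. It improves on ordinary linear response because $h$ is smaller than the original variation of the profile. We establish this in three cases.

First, let $q=q_0|1+\bar\kappa\mathbf x|^{-2}$ with a complex constant $\kappa$ and the pole outside the causal disc. Such a profile is a Möbius image of a constant, so $h=0$. Equation (12) then holds with $R=0$, however large the flow velocity is.

Second, let $q$ be merely continuous. Suppose that on the disc $\ln q$ differs by at most $d$ from the logarithm of one of the profiles just described. Then

$$
\sup|h|\le4d.\tag{13}
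$$

To prove this, use a Möbius map to arrange that $|\psi-\ln w_*|\le d$ for a constant $w_*$. Adding future null vectors to a future timelike vector increases its length, so Eq. (9) gives $|\ln(w/w_*)|\le d$. Comparing the two half-circles shows that the speed of $U$ is at most $\tanh2d$. On the disc, $|\ln|m_a'||$ is bounded by the rapidity of $B_a$, and hence by $2d$. The three bounds add up to Eq. (13). For the RTA and small $d$ this gives $|R|\le16Md^2$, with no condition on derivatives.

Third, let $q$ vary slowly. Expansion of the circle average gives

$$
N^\tau=\tau^2\left(1+\tfrac14\tau^2\nabla^2\right)q^2+O(\delta^4),\qquad
N^i=-\tfrac12\tau^3\partial_i\left(1+\tfrac18\tau^2\nabla^2\right)q^2+O(\delta^5).
$$

The velocity $\mathbf v$ of $U$ and the scaled time are therefore

$$
\mathbf v=-\tau\nabla\phi+O(\delta^3),\qquad
\ln w=\ln(\tau q)+\tfrac14\tau^2\left(\nabla^2\phi+|\nabla\phi|^2\right)+O(\delta^4).\tag{14}
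$$

The leading velocity is the universal flow of Refs. [6, 7]. Put $b=\tau\nabla\phi$, so that $a=-b/2+O(\delta^3)$. The first-order part of $\psi\circ m_a$ is $b\cdot\zeta$, and that of $\ln|m_a'|$ is $2a\cdot\zeta$. They cancel. Thus $\|h\|=O(\delta^2)$ in every $C^r$ norm, and **the error of Eq. (12) is $O(\delta^4)$.**

For slowly varying profiles the convolution $G_wh$ can be carried out. The term of order $\delta^n$ in $h$ is a polynomial in $\zeta$ of degree at most $n$ and parity $(-1)^n$. By rotation invariance, only its angular harmonics $0$, $\pm1$, and $\pm2$ contribute to a tensor of rank two. Since $\ln|m_a'|$ is harmonic,

$$
\nabla_\zeta^2h=-w^2e^{2h}K\big(\mathbf x+\tau m_a(\zeta)\big)
=-w^2\left(K+\tau\zeta\cdot\nabla K\right)+O(\delta^4).\tag{15}
$$

By Eq. (10), the harmonics $0$ and $\pm1$ of $h$ vanish on the circle up to $O(\delta^4)$. Equation (15) then determines them inside the disc.

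The harmonics $\pm2$ receive three contributions at order $\delta^2$, and none at order $\delta^3$. The Taylor series of $\psi$ gives $\frac12\tau^2(\partial_i\partial_j\phi)^{\rm TF}\zeta^i\zeta^j$. The term $b\cdot m_a(\zeta)$ gives $-\frac12\mathrm{Re}(\bar b^2\zeta^2)$, and $\ln|m_a'|$ gives $\frac14\mathrm{Re}(\bar b^2\zeta^2)$. Using $\mathrm{Re}(\bar b^2\zeta^2)=2(b_ib_j)^{\rm TF}\zeta^i\zeta^j$ and omitting the harmonics $\pm3$, we find

$$
h=w^2(1-|\zeta|^2)\left(\tfrac14K+\tfrac18\tau\zeta\cdot\nabla K\right)-\tfrac12s_{ij}\zeta^i\zeta^j+O(\delta^4).\tag{16}
$$

Rotation and reflection invariance allow us to define four functions of $w$ by

$$
G_w\!\left[\tfrac14w^2(1-|\zeta|^2)\right]=\mathrm{diag}(\alpha,\alpha_P,\alpha_P),
$$

$$
G_w^{\tau i}\!\left[\tfrac18w^2\zeta^j(1-|\zeta|^2)\right]=\lambda\,\delta^{ij},\qquad
G_w^{ij}\!\left[-\tfrac12s_{kl}\zeta^k\zeta^l\right]=\beta s_{ij}.
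$$

In the rest frame of $U$, marked by an asterisk, the full nonlinear tensor is then, up to $O(\delta^4)$,

$$
\boxed{\ \hat T_*^{\tau\tau}=E+\alpha K,\qquad
\hat T_*^{\tau i}=\lambda\,\tau\partial_iK,\qquad
\hat T_*^{ij}=(P+\alpha_PK)\delta_{ij}+\beta s_{ij}.\ }\tag{17}
$$

Conservation fixes two of the four functions. As they are linear response coefficients, it suffices to take $\phi=\ln q_0+\varphi$ with infinitesimal $\varphi$. With $\Delta=\tau^2\nabla^2$, Eqs. (9) and (17) give

$$
\begin{aligned}
\delta\hat T^{\tau\tau}&=\left[2H+(H/2-\alpha/w^2)\Delta\right]\varphi,\\
\hat T^{\tau i}&=-\tau\partial_i\left[H+(H/8+\lambda/w^2)\Delta\right]\varphi,\\
\delta\hat T^{ij}&=\delta_{ij}\left[\dot P+(\dot P/4-\alpha_P/w^2)\Delta\right]\varphi-\beta\tau^2(\partial_i\partial_j\varphi)^{\rm TF}.
\end{aligned}
$$

We insert these into Eq. (3) and use $\dot H=2H+\dot P$. The lowest orders cancel identically, and the next ones yield

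$$
\dot\alpha=2(\alpha+\alpha_P),\tag{18}
$$

$$
w\frac{d}{dw}\left(\frac{\lambda}{w^2}+\frac H8-\frac P4\right)=-\frac{\alpha_P}{w^2}-\frac\beta2.\tag{19}
$$

The initial condition requires $\lambda/w^2\to0$ as $w\to0$. Through third order, the microscopic theory thus enters only by $E(w)$, $\alpha(w)$, and $\beta(w)$.

As a check, we boost Eq. (17) back and keep second-order terms:

$$
\hat T^{\tau\tau}=E(\tau q)+\tfrac12H\tau^2\left(\nabla^2\phi+3|\nabla\phi|^2\right)+\alpha K,\qquad
(\hat T^{ij})^{\rm TF}=H(v_iv_j)^{\rm TF}+\beta s_{ij}.\tag{20}
$$

For free streaming $E=w^3$, $H=3E/2$, $\alpha=0$, and $\beta=-3E/8$. Equation (20) then gives $\tau T^{\tau\tau}=\epsilon+\tau^2\nabla^2\epsilon/4$ and $\tau(T^{ij})^{\rm TF}=\tau^2(\partial_i\partial_j\epsilon)^{\rm TF}/8$. Both agree with the exact solution $\langle\epsilon\,k^\mu k^\nu\rangle$.

We can now identify the error of ordinary linear response. For any background within $O(\delta^2)$ of $\epsilon(\mathbf x)$, it gives the trace-free stress $-\beta\tau^2(\partial_i\partial_j\epsilon)^{\rm TF}/(3\epsilon)$. Subtracting this from Eq. (20) leaves

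$$
\left(\hat T^{ij}-\hat T^{ij}_{\rm linear}\right)^{\rm TF}=(H+4\beta)(v_iv_j)^{\rm TF}+O(\delta^4).\tag{21}
$$

The coefficient vanishes for free streaming, but it approaches the enthalpy $H$ as the matter approaches an ideal fluid. Linearization therefore passes a spurious shear stress of order $\delta^2$ to the hydrodynamic stage. Equation (12) removes it, together with all third-order errors.

The order $\delta^4$ cannot be improved with the same input. Consider the covariant scalar

$$
\Sigma=\frac{U_\mu U_\nu\hat T^{\mu\nu}_{\rm free}}{w^3}-1=\langle e^{3h}\rangle-1.
$$

By Eqs. (10) and (16), $\Sigma=\frac32\langle h^2\rangle+O(h^3)=\frac{3}{32}s_{ij}s_{ij}+o(\delta^4)$. Replace $\gamma$ by $\gamma(1+\Sigma)$ in the RTA. The proof of Sec. II D still applies, and $\bar T$ and $G_w$ are unchanged because $\Sigma$ is quadratic in $h$.

At small $w$, the pressure $P_L$ is given to leading order by the gain term of Eq. (11), which is an integral of the collision rate with a positive weight. The two models therefore differ in $P_L$ by a nonzero multiple of $s_{ij}s_{ij}$. No prescription built from the profile, $\bar T$, and $G_w$ can describe both with an error $o(\delta^4)$.

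We turn to the comparison of thermalization scenarios. Let $\hat t$ be the de Sitter proper time along $U$. Equation (14) and the conservation of $N^\mu$ give, up to $O(\delta^4)$, the transverse expansion rate and shear:

$$
\theta=-2\frac{d\ln w}{d\hat t}=-2+w^2K,\qquad
\tau\left(\partial_iv_j+v_i\partial_\tau v_j\right)^{\rm TF}=s_{ij}.\tag{22}
$$

On these flows a conformal constitutive relation expresses the stresses through the energy density $E+\alpha K$ and the quantities $w^2K$ and $s_{ij}$. It thus takes the form

$$
P=p(E),\qquad\alpha_P=p'(E)\,\alpha+w^2p_1(E),\qquad\beta=p_2(E).\tag{23}
$$

For example, Navier-Stokes theory with the scaled viscosity $\hat\eta\propto E^{3/4}$ has $p=(E+2\hat\eta)/3$, $p_1=-\hat\eta/3$, and $p_2=-2\hat\eta$.

We say that two models have a common hydrodynamic limit if, for large $w$, they obey Eq. (23) with the same smooth functions and with $E>0$, $p\ge0$. In a kinetic theory this means neglecting the decaying non-hydrodynamic modes, as every switch to hydrodynamics does.

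For two such models there are constants $Z$, $\chi$, $\xi$, independent of the profile, such that in the hydrodynamic regime

$$
\boxed{\ T_2^{\mu\nu}[q]=T_1^{\mu\nu}\big[Zq(1+\chi K)\big]+X^{\mu\nu}+O(\delta^4).\ }\tag{24}
$$

The only nonzero components of $X$ are $X^{\tau i}=X^{i\tau}=\xi q^2\partial_iK/\tau$, and they are of order $\delta^3$.

To prove this, note that $E_1$ and $E_2$ solve the same autonomous equation $\dot E=2[E+p(E)]$ and grow without bound. Hence $E_2(w)=E_1(Zw)$ for some $Z$. By Eqs. (18) and (23), both $\alpha_2(w)$ and $Z^{-2}\alpha_1(Zw)$ solve

$$
\dot\alpha=2[1+p'(E_2)]\,\alpha+2w^2p_1(E_2).
$$

The homogeneous equation is solved by $\dot E_2$, so for some $\chi$

$$
\alpha_2(w)=Z^{-2}\alpha_1(Zw)+\chi\dot E_2(w).\tag{25}
$$

Now run model 1 with the profile $Zq(1+\chi K)$. By Eqs. (2) and (9), up to $O(\delta^4)$ this makes the replacements

$$
w\to Zw(1+\chi K),\qquad K\to K/Z^2,\qquad s_{ij}\to s_{ij},\qquad\mathbf v\to\mathbf v-\chi\tau\nabla K.
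$$

The result again has the form (17) in terms of the original profile. By Eqs. (23) and (25), it has the same $E$, $P$, $\alpha$, $\alpha_P$, and $\beta$ as model 2. Both tensors are conserved, so Eq. (19) shows that their functions $\lambda$ differ by $\xi w^2$ with a constant $\xi$. This proves Eq. (24).

The constant $Z$ is the rescaling known from Refs. [1, 4, 5], and it is absorbed when $\epsilon$ is normalized to the multiplicity. What remains at second order is a change of $q^2$ by $-2\chi\nabla^2\phi$. A term in $|\nabla\phi|^2$, which rotation invariance and dimensional analysis would allow, cannot occur.

This has a simple consequence for the multiplicity. By Eq. (17), the entropy current, proportional to $e^{3/4}u^\mu$, equals $[\sigma_0(w)+\sigma_1(w)K]N^\mu$ in scaled units. The corrections are a part of order $\delta^3$ orthogonal to $U$ and terms of order $\delta^4$.

Follow the flow lines of $N^\mu$ from a region $\Omega$ of the initial plane to a surface $w=\mathrm{const}$ in the hydrodynamic regime. The flux of $N^\mu$ in each flow tube is $q^2d^2x$. The lines move by $O(\delta)\tau$, so $K$ changes along them by $O(\delta^4)$. The normal to the surface differs from $U$ by at most $O(\delta)$, so the orthogonal part of the current contributes $O(\delta^4)$. Since $q^2K=-\frac13\nabla^2\ln\epsilon$, the entropy per unit rapidity is

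$$
\frac{dS}{d\eta}=\sigma_0\int_\Omega d^2x\,\epsilon^{2/3}\left[1+O(\delta^4)\right]-\frac{\sigma_1}{3}\oint_{\partial\Omega}dl\,\partial_n\ln\epsilon.\tag{26}
$$

The first term is the attractor formula of Ref. [4]. Its second-order correction is a boundary term, of the Gauss-Bonnet type. Smooth structure inside $\Omega$ corrects that formula only at fourth order.

For the covariant relaxation model of Sec. II E the constants can be calculated. Take $\mathcal P=\mathcal P(w_c)$ with $w_c=w(1+cw^2K)+O(\delta^4)$. The simplest choice, $w_c=w$, has $c=0$. Another is to count collisions along the flow at a rate proportional to the effective temperature of the free component. Equation (22) gives

$$
\int w^{3/4}d\hat t=\tfrac43w^{3/4}\left(1+\tfrac{3}{22}w^2K\right),
$$

which corresponds to $c=2/11$.

Up to $O(\delta^4)$, the comoving energy density is $\mathcal Pw^3+\tilde e$ and the transverse pressure is $\mathcal Pw^3/2+\tilde e/3$. Equation (18), together with $\dot E=2H$, gives $\dot{\tilde e}-\frac83\tilde e=-w^3\dot{\mathcal P}$ at fixed $K$. Define the moments $W_n=\int w_c^{\,n}\,(-d\mathcal P)$. After thermalization,

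$$
\tilde e=w^{8/3}\left(W_{1/3}-\tfrac13cK\,W_{7/3}\right).
$$

Comparison with the ideal fluid started at $\tau\to0$, for which $E=w^{8/3}$ and $\alpha=0$, yields

$$
Z=W_{1/3}^{3/8},\qquad\chi=-\frac c8\,\frac{W_{7/3}}{W_{1/3}}.\tag{27}
$$

For $c=0$ we also have $\alpha_P=0$ and $\beta=-3\mathcal Pw^3/8$. Integrating Eq. (19) then gives

$$
\chi=0,\qquad\xi=W_3/16.\tag{28}
$$

Thus, **if $\mathcal P(\tau)$ is replaced by $\mathcal P(w)$, the whole relaxation function drops out at fixed multiplicity through second order in gradients.**

For $c=2/11$, the relative change $2\chi K$ of the entropy profile is at most $\tau_{\rm th}^2|\nabla^2\ln\epsilon|/66$ in magnitude, where $\tau_{\rm th}$ is the local thermalization time. At the center of a profile $\epsilon\propto\exp(-\mathbf x^2/2L^2)$ with $L=3$ fm and $\tau_{\rm th}=1$ fm/*c*, this bound is about 0.3%.

Finally, we treat the original choice $\mathcal P(\tau)$ directly, with a formation time $\tau_0$ and $\epsilon=\tau_0T^{\tau\tau}(\tau_0)$. Put $I_n(\tau)=\int_{\tau_0}^\tau t^n\,(-d\mathcal P)$. At zeroth order $\tau^{4/3}\tilde T^{\tau\tau}=I_{1/3}\,\epsilon$. At first order the momentum equation and its solution are

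$$
\partial_\tau(\tau\tilde T^{\tau i})=\left[-\tfrac13\tau^{-1/3}I_{1/3}+\tfrac12(\tau-\tau_0)\mathcal P'\right]\partial_i\epsilon,\qquad
\tau\tilde T^{\tau i}=-\tfrac12\left[\tau^{2/3}I_{1/3}-\tau_0(1-\mathcal P)\right]\partial_i\epsilon.
$$

After $\tau_{\rm th}$ this coincides with an ideal fluid started at rest at the time

$$
\tau_*=\left(\frac{\tau_0}{I_{1/3}(\tau_{\rm th})}\right)^{3/2},\qquad\tau_0\sqrt{\tau_0/\tau_{\rm th}}\le\tau_*\le\tau_0.\tag{29}
$$

The bounds hold for every monotonic $\mathcal P$, because $\tau_0^{1/3}\le I_{1/3}(\tau_{\rm th})\le\tau_{\rm th}^{1/3}$. For $\tau_{\rm th}=1$ fm/*c* they confine $\tau_*$ to 0.03–0.1 fm/*c* when $\tau_0=0.1$ fm/*c*, and to 0.35–0.5 fm/*c* when $\tau_0=0.5$ fm/*c*. This agrees qualitatively with the sensitivity to $\tau_0$, and the weak dependence on the relaxation parameters, seen in Refs. [1, 3].

For $\tau_0\to0$ the fluid velocity is $-\frac38\tau\nabla\ln\epsilon$, and the energy equation through second order reads

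$$
\partial_\tau(\tau^{4/3}\tilde T^{\tau\tau})=I_{1/3}'\left(\epsilon+\tfrac14\tau^2\nabla^2\epsilon\right)+\tau I_{1/3}\left(\tfrac12\nabla^2\epsilon+\tfrac1{16}\epsilon|\nabla\ln\epsilon|^2\right).
$$

Its solution is

$$
\tau^{4/3}\tilde T^{\tau\tau}=I_{1/3}\left(\epsilon+\tfrac14\tau^2\nabla^2\epsilon\right)+\tfrac1{32}\left(\tau^2I_{1/3}-I_{7/3}\right)\epsilon|\nabla\ln\epsilon|^2.\tag{30}
$$

Apart from normalization, the relaxation function therefore only multiplies the effective initial profile by $1-(I_{7/3}/32I_{1/3})|\nabla\ln\epsilon|^2$. The coefficient is at most $\tau_{\rm th}^2/32$. This is the kind of term that Eq. (24) excludes, and it arises from thermalizing dense and dilute regions at the same time.

## IV. Summary

Conformal symmetry determines the nonlinear pre-thermal evolution of a boost-invariant system, through third order in transverse gradients, from its homogeneous solution and linear response. Equation (12) lowers the error of the response-function method from $(\tau/L)^2$ to $(\tau/L)^4$ without new microscopic input, and this order is optimal. For the conformal RTA the assumptions behind it have been proved.

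The similarity of scenarios at fixed multiplicity, found numerically in Ref. [1], takes the form of Eq. (24). After normalization, the thermalization history survives through one constant at second order and one more at third order. Neither changes the entropy except at the boundary. In the relaxation model with an ideal fluid, the second-order constant vanishes if the relaxation function depends on the scaled time $w$.

The general results require conformal dynamics, boost invariance, and an initial state described by one scale and formed at $\tau\to0$. They do not cover the QCD trace anomaly, independent initial momentum fluctuations, or the dilute edge of the fireball, where the gradient expansion fails before thermalization. We have not evaluated the constant $M(w)$. The numerical gain for realistic fluctuating events, and its effect on the description of LHC data, remain to be determined by simulation.
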